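# Mutations of Full Exceptional Collections of Line Bundles on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the transitivity conjecture of Bondal–Polishchuk for collections of line bundles on surfaces: on a smooth complex projective rational surface, any two full exceptional collections of line bundles are related by mutations and shifts. No assumption is made on the Picard rank, the anticanonical system or the negative curves. This extends a theorem of Krah on the blow-up of the plane in nine very general points. It also shows that the augmentation conjecture of Hille–Perling, which is false as originally stated, holds for all full collections once permutations are replaced by mutations.

## 1. Introduction

Mutations of adjacent objects define an action of the braid group on the full exceptional collections of a triangulated category. The basic question about this action is the following.

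**Conjecture 1.1** ([BP93, Conj. 2.2]). *Any two full exceptional collections in a triangulated category are related by mutations and shifts.*

Chang–Haiden–Schroll [CHS23] disproved the conjecture for certain Fukaya categories, and Nordskova [Nor26] disproved it for a smooth projective threefold. In dimension two it holds for del Pezzo surfaces [KO94] and for the Hirzebruch surface $\mathbb F_2$ [IOU21]. Krah [Kra22] proved it for collections of line bundles on the blow-up of $\mathbb P^2$ in nine very general points. With ten points there are exceptional collections of line bundles of maximal length which are not full [Kra24].

A parallel problem, raised by Hille–Perling [HP11], is to construct all full exceptional collections of line bundles on a given surface. They introduced *augmentations*, a version of Orlov's blow-up formula for line bundles. They conjectured that, up to permuting orthogonal members, every full strong collection of line bundles is an iterated augmentation, and proved this for toric surfaces. Further positive results are in [HI13, EL16, EXZ21]. However, Elagin–Xu–Zhang [EXZ17] found counterexamples on weak del Pezzo surfaces of degree two. Non-strong collections which are not augmentations already occur on toric surfaces [HI13, Hoc13].

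Our main result treats both problems on all rational surfaces.

**Theorem 1.2.** *Let $X$ be a smooth projective rational surface over $\mathbb C$.*

1. *Any two full exceptional collections of line bundles on $X$ are related by mutations and shifts.*
2. *Their orbit is preserved by the spherical twists $T_{\mathcal O_C(a)}$, for all $(-2)$-curves $C\subset X$ and all $a\in\mathbb Z$.*

By Lin–Zhang [LZ26], a complex projective surface with a full exceptional collection of line bundles is rational. So part (1) holds on every smooth complex projective surface. The orbit in Theorem 1.2 is clearly preserved by $\operatorname{Aut}(X)$ and $\operatorname{Pic}(X)$, and it contains all iterated augmentations. In particular:

**Corollary 1.3.** *Fix a birational morphism from $X$ to $\mathbb P^2$ or a Hirzebruch surface. Every full exceptional collection of line bundles on $X$ arises by mutations and shifts from an iterated augmentation along this morphism.*

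We do not prove Conjecture 1.1 for arbitrary exceptional objects on surfaces.

The proof of Theorem 1.2 is by induction on the Picard rank. The difficulty is to mutate a collection until two adjacent members differ by a $(-1)$-curve. On a special surface a difference of square $-1$ can be reducible, and it can even move, as $C+F$ does on $\mathbb F_3$. Spherical twists deal with $(-2)$-curves, but not with more negative curves.

We first show that some difference of square $-1$ is rigid (Proposition 6.1). After spherical twists, it contains a $(-1)$-curve $E$ on which the members of the collection have only two consecutive degrees. The main step, Proposition 5.2, then sorts the members by their degree on $E$ until the sheaf $\mathcal O_E(-1)$ appears. The combinatorics of this process is controlled on a very general deformation of $X$ (Section 3), and the mutations are carried out on $X$ itself (Section 4).

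Several ingredients come from earlier work. Contracting a $(-1)$-curve in a toric system is the method of [HP11, EL16, Kra22]. Spherical twists were applied to toric systems in [Hoc13] and realized by mutations on $\mathbb F_2$ in [IOU21]. Reducing rigid divisors by contractions and twists is studied in [HoP20]. Combining Kuznetsov's height with a deformation of the blown-up points, as we do in Proposition 3.2, is the strategy used in [LZ26] for non-rational surfaces.

**Conventions.** All surfaces are smooth, projective and rational over $\mathbb C$. We write $K$ for the canonical class and $\rho$ for the Picard rank. Line bundles are written additively, and $H^*(D)=H^*(X,\mathcal O(D))$. We write $D\le D'$ if $D'-D$ is effective, where zero counts as effective. Effective classes have $h^2=0$. A class is *rigid* if $h^0=1$, and it is then identified with its unique divisor. An effective class below a rigid class is rigid. The *degree* of a class refers to a fixed ample divisor.

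Exceptional objects are considered up to shift, and $\sim$ denotes equivalence under mutations and shifts. A *line bundle collection* is a full exceptional collection consisting of line bundles.

## 2. Toric Systems and Mutations

### 2.1. Toric systems

Moving the first object of a full exceptional collection to the end by mutations tensors it with $\omega_X^{-1}$ [Bon89]. Hence twisting by $K$ preserves equivalence classes.

Let $L_\bullet=(L_1,\dots,L_n)$ be a line bundle collection, so $n=\rho+2$. Extend it by $L_{j+n}=L_j-K$. Any $n$ consecutive terms form an equivalent line bundle collection, called a *window*. The classes $A_j=L_{j+1}-L_j$, indexed modulo $n$, are the *entries*. The classes $L_j-L_i$ with $0<j-i<n$ are the *intervals*. Every interval $D$ is *left-orthogonal*, meaning $H^*(-D)=0$. Thus
$$\chi(D)=-K\cdot D=D^2+2 .$$
Adjacent entries have product $1$, other pairs of distinct entries have product $0$, and $\sum A_j=-K$.

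By [HP11, Prop. 2.7, Thm. 3.5] there are a smooth projective toric surface $W$ and an isometry $\operatorname{Pic}X\cong\operatorname{Pic}W$ which sends the $A_j$ to the boundary curves in cyclic order. We use this identification throughout. The primitive ray generators $u_j$ of $W$ satisfy
$$u_{j-1}+A_j^2u_j+u_{j+1}=0,\qquad \sum_j(D\cdot A_j)u_j=0\quad\text{for all }D. \tag{2.1}$$
The *dual* collection $(-L_n,\dots,-L_1)$ is again a line bundle collection.

### 2.2. Left-orthogonal divisors

The following facts are standard, cf. [Ela16].

**Lemma 2.1.** *Let $D\neq0$ be an effective left-orthogonal divisor and let $C$ be an irreducible component of $D$.*

1. *$C\cong\mathbb P^1$, and $(D-C)\cdot C\ge1$ unless $D=C$.*
2. *If $\mathcal O_D(N)$ is acyclic, then $-1\le N\cdot C\le (D-C)\cdot C-1$.*
3. *$\mathcal O_D(N)$ is trivial if and only if $N$ has degree zero on all components of $D$.*

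*Proof.* We have $H^*(\mathcal O_D)=\mathbb C$. The sheaf $\mathcal O_D(N)$ has the quotient $\mathcal O_C(N)$ and the subsheaf $\mathcal O_C(N-D+C)$. Taking $N=0$ gives (1), and the general case gives (2). Part (3) follows from $H^1(\mathcal O_D)=0$ by [Art62]. ∎

**Definition 2.2.** A *$(-1)$-divisor* is a rigid left-orthogonal class $Q$ with $Q^2=-1$.

For such a $Q$ we have $H^*(Q)=\mathbb C$. Hence for every line bundle $N$,
$$(N,\,N+Q)\ \sim\ (\mathcal O_Q(N+Q),\,N)\ \sim\ (N+Q,\,\mathcal O_Q(N+Q)). \tag{2.2}$$

### 2.3. Augmentations

Let $\sigma\colon X\to X'$ contract a $(-1)$-curve $E$, and let $L'_\bullet$ be a line bundle collection on $X'$. By [Orl92], the collection
$$(\mathcal O_E(-1),\ \sigma^*L'_\bullet) \tag{2.3}$$
is full and exceptional. By (2.2) it is equivalent to the *augmentation* $(\sigma^*L_1',\sigma^*L_1'+E,\sigma^*L_2',\dots)$. Omitting $\sigma^*$, the entries of the augmentation are
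$$E,\ A_1'-E,\ A_2',\ \dots,\ A'_{n-2},\ A'_{n-1}-E .$$

**Lemma 2.3.** *A full exceptional collection consisting of one sheaf $\mathcal O_E(a)$ and line bundles is equivalent to one of the form (2.3). So is a line bundle collection which has $E$ as an entry.*

*Proof.* Rotate the collection and twist by a multiple of $K$, so that it starts with $\mathcal O_E(-1)$. The line bundles then have degree zero on $E$, so they are pulled back from $X'$. The second statement follows from the first by (2.2). ∎

If $E$ is an entry, then the toric surface of the resulting $L'_\bullet$ is obtained from $W$ by contracting the corresponding boundary curve.

## 3. Very General Deformations

### 3.1. Generic surfaces

We call a surface *generic* if it contains no smooth rational curve of square at most $-2$. Blow-downs of generic surfaces are generic. Lemma 2.1(1) gives:

> (∗) On a generic surface, a nonzero effective left-orthogonal divisor is nef or is a $(-1)$-curve.

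**Lemma 3.1.** *Let $\rho(X)\ge3$. There are a generic surface $X^\circ$ and an isometry $\operatorname{Pic}X\cong\operatorname{Pic}X^\circ$ preserving $K$ such that:*

- *$h^i(X^\circ,D)\le h^i(X,D)$ for all $i$ and $D$;*
- *every line bundle collection on $X$ is a line bundle collection on $X^\circ$.*

*Proof.* Write $X$ as an iterated blow-up of $\mathbb F_e$. Deform $\mathbb F_e$ to $\mathbb F_0$ or $\mathbb F_1$ and move the centres. This gives a smooth projective family over an irreducible base, over which all line bundles extend. Let $X^\circ$ be a very general fibre. It is a blow-up of $\mathbb P^2$ in very general points, on which every negative rational curve is a $(-1)$-curve [dF05].

Semicontinuity gives the inequalities, and shows that exceptionality is an open condition. For fullness, take $G=\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)$ with $\mathcal O(1)$ relatively very ample. It generates the derived category of each fibre [Orl09]. Mutate $G$ through the relative collection. The support of the resulting complex has closed image in the base and misses $X$, so it misses $X^\circ$. There are only countably many collections, so one fibre works for all of them. ∎

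In particular, classes effective on $X^\circ$ are effective on $X$. By (∗), every $(-1)$-divisor of $X$ is a $(-1)$-curve on $X^\circ$.

**Proposition 3.2.** *For a line bundle collection on a generic surface $Y$, there is a class $N$ with $K\cdot N<0$ which is nef on both $Y$ and $W$.*

*Proof.* Let $e(L,L')$ be the lowest degree of a nonzero $\operatorname{Ext}^*(L,L')$. A full collection has pseudoheight at most zero [Kuz15, §4 and Prop. 6.1]. This means that there are indices $i_0<\dots<i_p$ with
$$e(L_{i_0},L_{i_1})+\dots+e(L_{i_{p-1}},L_{i_p})+e(L_{i_p},L_{i_0}-K)-p+2\le0 .$$
Hence some interval is effective. Choose an effective interval $D$ with the least number of entries. We claim that $D$ is an entry. By (∗) there are two cases.

Suppose that $D$ is nef. The Euler characteristics of its entries add up to $\chi(D)>0$, so one of them, say $A$, has $\chi(A)>0$. If $A\ne D$, then $A\cdot D\ge A^2+1\ge0$. So $(K-A)\cdot D<0$ and $h^2(A)=0$. Thus $A$ is effective, a contradiction.

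Suppose that $D$ is a $(-1)$-curve and a sum $D_1+D_2$ of two intervals. Since $\chi(D_1)+\chi(D_2)=1$, we may assume $\chi(D_1)\ge1$. Then $D_1\cdot D=\chi(D_1)-1\ge0$. As $D_1-D=-D_2$ is acyclic, $H^0(D_1)=H^0(\mathcal O_D(D_1))\ne0$, again a contradiction.

If the entry $D$ is nef, take $N=D$. Otherwise contract $D$ on $Y$ and on $W$, and pull back the class given by induction on $\rho$. ∎

**Corollary 3.3.** *Consider a line bundle collection on a generic surface $Y$.*

1. *A class $D$ with $\chi(D)>0$ is effective on $Y$ if and only if it is effective on $W$.*
2. *On $Y$, an interval of square $\ge0$ is effective and nef, an interval of square $-1$ is a $(-1)$-curve, and an interval of square $-2$ is acyclic.*

*Proof.* If $D$ is effective on one of the two surfaces, then $(K-D)\cdot N<0$. So $h^2(D)=0$ on both. Intervals are effective on $W$. Now use Riemann–Roch and (∗). ∎

### 3.2. Alternating curves

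**Definition 3.4.** A $(-1)$-curve $E$ on a surface is *alternating* for a window $(L_1,\dots,L_n)$ if every number $(L_j-L_1)\cdot E$ is $0$ or $1$. We call this number the *colour* of $L_j$. An *inversion* is a pair $i<j$ in which $L_i$ has colour $1$ and $L_j$ has colour $0$.

Put $c_j=A_j\cdot E$. Then $E$ is alternating if and only if the nonzero terms of $c_1,\dots,c_n$ are $1,-1,1,\dots,1$. Entries with $c_j=-1$ are called *descents*.

**Lemma 3.5.** *Let $E$ be alternating.*

1. *For an inversion $i<j$, the class $Z=L_i-L_j+E$ has $H^*(Z)=\mathbb C$, and its divisor is disjoint from $E$.*
2. *There is an inversion. Let $s$ be the first index of colour $1$ and $t$ the last index of colour $0$. Then there is a unique expression $E=\sum_{j=s}^{t-1}a_jA_j$, and $a_s=a_{t-1}=1$.*

*Proof.* (1) We have $Z\cdot E=0$, and $Z-E$ is acyclic. So restriction gives an isomorphism $H^*(Z)\to H^*(\mathcal O_E)$.

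(2) Put $G=\mathcal O_E(L_1)$. Then $\operatorname{RHom}(G,L_j)=0$ for members of colour $0$, and $\operatorname{RHom}(L_j,G)=0$ for members of colour $1$. By fullness, $s<t$ and $G\in\langle L_s,\dots,L_t\rangle$. Since $G$ has rank zero, $E=c_1(G)$ has the stated form. The at most $n-2$ consecutive entries involved are linearly independent. Intersecting with $A_{s-1}$ and $A_t$ gives $a_s=a_{t-1}=1$. ∎

We call $A_s,\dots,A_{t-1}$ the *inner* entries, and put $a_j=0$ for the others. The inner entries are those strictly between the first and the last entry with $c_j=1$. From $-(K+E)\cdot E=2$ we get
$$\sum_j a_j\,(A_j^2+2-c_j)=2. \tag{3.1}$$

**Proposition 3.6.** *On a generic surface, every inner entry satisfies $A_j^2\le-1$ and $a_j\ge0$.*

*Proof.* The class $Z=E-(A_s+\dots+A_{t-1})$ is effective by Lemma 3.5(1). An inner entry with $A_j^2\ge0$ would be nef. But $c_j\le1$, $c_s\le0$ and $c_{t-1}\le 0$, and $c_s=-1$ if $t=s+1$. So such an entry would satisfy $Z\cdot A_j<0$. This proves the first claim.

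For the second, we use induction on $n$ and then on the number of inversions. There are three easy cases.

- Some entry, inner or not, has $A_j^2=-1$ and $c_j=0$. Contract it. Then $E$ remains alternating, and its expression on the blow-down pulls back to one with nonnegative coefficients.
- Some descent has square $-1$. It equals $E$ by Corollary 3.3.
- Some descent $A_j$ has square $-2$. By Corollary 3.3 we can transpose $L_j$ and $L_{j+1}$, which removes an inversion. The entries $A_{j-1},A_j,A_{j+1}$ become $A_{j-1}+A_j,\,-A_j,\,A_{j+1}+A_j$. The new coefficients $a'_k$ satisfy $a_k=a_k'$ for $k\ne j$, and $a_j=a'_{j-1}+a'_{j+1}-a'_j$. Intersecting $E$ with $-A_j$ shows that the last expression is $a_j'+1$.

We show that one of these cases occurs. Suppose not. By Corollary 3.3(1), $Z$ is effective on $W$. Hence $E=\sum b_jA_j$ with all $b_j\ge0$, and with $b_j\ge1$ for inner entries. As in (3.1), some $j$ has $b_j>0$ and $A_j^2+2-c_j>0$. Our assumption forces $A_j^2\ge0$.

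Thus $A_j$ is nef on $W$ and $(K+E)\cdot A_j<0$. So $K+E=\sum(b_k-1)A_k$ is not effective on $W$, and $b_k=0$ for some non-inner $k$. For any such $k$ we have $b_{k-1}+b_{k+1}=c_k$. Here $c_k=0$, except when $A_k$ is one of $A_{s-1},A_t$. In that case $c_k=1$, and the inner neighbour already has coefficient at least $1$. So the vanishing propagates to all non-inner entries. Then $A_j$ is inner, which contradicts the first claim. ∎

## 4. $(-1)$-Divisors on Special Surfaces

In this section $X$ is an arbitrary surface. If $C$ is a $(-2)$-curve and $D\cdot C=-1$, then $H^*(D-C)=H^*(D)$. Applying this to a class and to its negative gives:

> (∗∗) If $Q$ is a $(-1)$-divisor and $Q\cdot C=\pm1$, then $Q+(Q\cdot C)C$ is a $(-1)$-divisor.

**Lemma 4.1.** *Let $H^*(D)=\mathbb C$ and $D^2<0$. Then $D\cdot C\ge-1$ for every curve $C$. Moreover, $D$ has a component $C$ which is either a $(-1)$-curve with $D\cdot C\in\{-1,0\}$, or a $(-2)$-curve with $D\cdot C=-1$.*

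*Proof.* The sheaf $\mathcal O_D(D)$ is acyclic. So every component $C$ satisfies $H^1(\mathcal O_C(D))=0$, whence $D\cdot C\ge p_a(C)-1$. This proves the first claim.

From $\chi(D)=1$ we get $(K+D)\cdot D=2D^2<0$. Choose a component $C$ with $(K+D)\cdot C<0$. Then $K\cdot C\le-p_a(C)$. As $C$ is rigid, $\chi(C)\le1$, that is, $C^2\le K\cdot C$. Adjunction now gives $p_a(C)=0$ and $K\cdot C\in\{-1,0\}$. The claim follows from $-1\le D\cdot C<-K\cdot C$. ∎

**Lemma 4.2.** *Let $Q,Q'$ be $(-1)$-divisors such that $Q\cdot Q'=0$, $Q+Q'$ is rigid, and $Q'\not\le Q$. Then $\mathcal O_Q(Q')$ is trivial.*

*Proof.* By Lemma 2.1(3) it suffices to show that $Q'$ has degree zero on all components of $Q$. We use induction on $\rho$ and then on the degree of $Q+Q'$. Riemann–Roch gives $H^*(Q+Q')=\mathbb C$. Let $C$ be a component of $Q+Q'$ as in Lemma 4.1. Note that $Q\cdot C\ge -1$ and $Q'\cdot C\ge-1$.

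Let $C$ be a $(-1)$-curve. If $Q\cdot C=-1$, then $Q=C$ by Lemma 2.1(1), and we are done. If $Q'\cdot C=-1$, then $Q'=C$. This curve is not a component of $Q$, so it is disjoint from $Q$. Otherwise both products vanish. Then $Q$ and $Q'$ are pulled back from the contraction of $C$, and induction applies.

Let $C$ be a $(-2)$-curve. If $Q\cdot C=-1$ and $Q'\cdot C=0$, apply the induction hypothesis to $Q-C$ and $Q'$, using (∗∗).

It remains to treat $Q\cdot C=0$ and $Q'\cdot C=-1$. The class $Q-Q'+C$ has degree $-1$ on $C$. It is not effective, since otherwise $Q-Q'$ would be. By induction, $Q'-C$ has degree zero on the components of $Q$. As $(Q'-C)\cdot C=1$, the curve $C$ is not one of them. So $C$ is disjoint from $Q$, and the claim follows. ∎

**Lemma 4.3.** *If $H^*(D)=\mathbb C$ and $D^2=-1$, then there is a $(-1)$-divisor $Q\le D$ with $D\cdot Q=-1$.*

*Proof.* We use the same induction, with $C$ as in Lemma 4.1. If $C$ is a $(-1)$-curve, take $Q=C$ when $D\cdot C=-1$, and contract $C$ when $D\cdot C=0$.

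If $C$ is a $(-2)$-curve, induction gives a $(-1)$-divisor $Q_0\le D-C$ with $(D-C)\cdot Q_0=-1$. Put $m=Q_0\cdot C\ge-1$. The class $Q_0+C\le D$ is rigid, so $m=\chi(Q_0+C)\le1$. By (∗∗), $Q=Q_0+mC\le D$ is a $(-1)$-divisor. The reflection in $C$ sends $D-C$ to $D$ and $Q_0$ to $Q$. So $D\cdot Q=-1$. ∎

For a line bundle $N$ and pairwise orthogonal $(-1)$-divisors $Q_1,\dots,Q_r,Q'_1,\dots,Q'_s$, put
$$[Q_\bullet\mid N\mid Q'_\bullet]=\big(\mathcal O_{Q_1}(N+Q_1),\dots,\mathcal O_{Q_r}(N+Q_r),\ N,\ \mathcal O_{Q'_1}(N),\dots,\mathcal O_{Q'_s}(N)\big).$$
Whenever one side is exceptional, (2.2) gives
$$[Q_\bullet\mid N\mid\ ]\sim(N,N+Q_1,\dots,N+Q_r),\qquad [\ \mid N\mid Q'_\bullet]\sim(N-Q_1',\dots,N-Q_s',N). \tag{4.1}$$

**Lemma 4.4.** *Suppose that $[Q_\bullet\mid N\mid Q'_\bullet]$ is exceptional and that all $Q_i+Q_j'$ are rigid.*

1. *It is equivalent to a sequence of line bundles.*
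2. *Suppose in addition that $Q_j'+Q_k'$ is rigid for all $j\neq k$. Then it is equivalent to $[P_\bullet\mid B\mid\ ]$, where $B=N-\sum Q_j'$ and $P_\bullet$ is an ordering of all the $Q_i$ and $Q_j'$.*

*Proof.* If $P,P'$ are two of these divisors and $\deg P\le\deg P'$, then $P-P'$ is acyclic. Indeed, it is not effective, it has $\chi=0$, and $h^2(P-P')\le h^0(K+P')=0$. By transpositions in (4.1) we may therefore assume that the $Q_i$ have nondecreasing degrees and the $Q_j'$ have nonincreasing degrees.

(1) Assume $r,s>0$. Then $Q_r$ or $Q_1'$ has the largest degree. In the first case, $Q_r$ is trivial on all $Q_j'$ by Lemma 4.2. So the sequence is equivalent to
$$(N,N+Q_1,\dots,N+Q_{r-1},\ [\ \mid N+Q_r\mid Q'_\bullet]),$$
and (4.1) applies. The second case is symmetric.

(2) We use induction on $r+s$. The smallest degree is attained by $Q_1$ or by $Q'_s$.

In the first case, apply induction to the sequence without its first object. All $Q_j'$ are trivial on $Q_1$ by Lemma 4.2. So the first object is $\mathcal O_{Q_1}(B+Q_1)$, as required.

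In the second case, put $Q=Q'_s$. By induction and (4.1), the sequence without its last object is equivalent to
$$(B+Q,\ B+Q+P_1,\ \dots,\ B+Q+P_{r+s-1}).$$
By Lemma 4.2, each of these line bundles $M$ satisfies $\mathcal O_Q(M)\cong\mathcal O_Q(N)$. Use the relation $(M,\mathcal O_Q(M))\sim(\mathcal O_Q(M),M-Q)$ to move the last object to the front. We obtain $(\mathcal O_Q(B+Q),B,B+P_1,\dots)$, and (4.1) concludes the proof. ∎

## 5. Extracting a $(-1)$-Curve

Throughout this section $\rho(X)\ge3$.

### 5.1. Blocks

A *block* $\beta$ is a sequence of consecutive members $L_i,\dots,L_j$ of a window such that the chain $A_i,\dots,A_{j-1}$ on $W$ contracts to a smooth point. A single member is a block. The contraction is a sequence of toric blow-downs. We call the total transforms of their exceptional curves the *exceptional classes* of $\beta$, and write $\Sigma$ for their sum.

We define the *bottom* $B$ and the *top* $T$ of a block recursively. For a single member $L$, put $B=T=L$. Otherwise, the entry which is contracted last splits $\beta$ into blocks $\beta'$ and $\beta''$, in this order. Let $P$ be its exceptional class, and put
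$$B=B'-\Sigma'',\qquad T=T''+\Sigma' .$$
A simultaneous induction gives the following facts.

- **(a)** $T-B=\Sigma$. Each member is $B$ plus the sum of a subset of the exceptional classes. Each exceptional class occurs for some member and is absent for another.
- **(b)** The first member is $T$ minus the classes of the blown-up points lying on the boundary curve which precedes the chain. The last member is $B$ plus the classes of those lying on the boundary curve which follows it.
- **(c)** For adjacent blocks $\beta_1,\beta_2$, the class $T_2-B_1$ is the pullback of the boundary curve between them after both have been contracted. In particular, $T''-B'=P$.

The right-hand sides of (4.1) are blocks. Their exceptional classes are the $Q_i$ and the $Q'_j$ respectively, and $N$ is the bottom of the first and the top of the second.

Suppose that a window is partitioned into blocks. By Corollary 3.3(2), the corresponding contractions can be performed one at a time on $X^\circ$. Hence all exceptional classes are effective on $X^\circ$, and thus on $X$. We obtain a generic surface with a line bundle collection, which we call the *core*. It has one member for each block, and its entries are the classes in (c).

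**Lemma 5.1.** *Let $\beta$ be a block such that $L-B$ is rigid for all its members $L$. Then its exceptional classes are $(-1)$-divisors, and $\beta\sim[Q_\bullet\mid B\mid\ ]$ for some ordering $Q_\bullet$ of them. Dually, if all $T-L$ are rigid, then $\beta\sim[\ \mid T\mid Q_\bullet]$.*

*Proof.* The two statements are exchanged by passing to the dual collection. We prove the first, assuming both for shorter blocks.

For $L\in\beta'$ we have $L-B=(L-B')+\Sigma''$. Hence $L-B'$ and $\Sigma''$ are rigid. For $L\in\beta''$ we have $0\le T''-L\le\Sigma''$, so $T''-L$ is rigid. By induction,
$$\beta\sim\big([Q_\bullet\mid B'\mid\ ],\ [\ \mid B'+P\mid Q'_\bullet]\big).$$
By (a), each of the classes $Q_i+Q_j'$, $Q'_j+Q'_k$ for $j\neq k$, $P$ and $P+Q_j'$ lies below some $L-B$. So they are all rigid.

The pair $(B',B'+P)$ is exceptional, so $P$ is a $(-1)$-divisor. By (4.1), the pair $(B',B'+P-Q_j')$ is exceptional too, so $P\not\le Q_j'$. Thus $P$ is trivial on $Q_j'$ by Lemma 4.2. Now (2.2) gives $\beta\sim[Q_\bullet,P\mid B'\mid Q'_\bullet]$, and Lemma 4.4(2) applies. ∎

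### 5.2. Removing inversions

**Proposition 5.2.** *If a $(-1)$-curve $E\subset X$ is alternating for a line bundle collection, then this collection is equivalent to one of the form $(\mathcal O_E(-1),\sigma^*L'_\bullet)$.*

*Proof.* Consider all equivalent line bundle collections for which $E$ is alternating, together with all partitions into blocks of constant colour. The exceptional classes of such blocks are orthogonal to $E$. So $E$ defines an alternating $(-1)$-curve for the core. Choose the collection and the partition so that the core has as few inversions as possible.

No inner entry $A$ of the core has $A^2=-1$ and $A\cdot E=0$. Otherwise we could merge the two adjacent blocks and reduce the number of inversions.

*Step 1: normal form at a descent.* Let $A$ be a descent of the core, between blocks $\beta$ and $\beta'$ of colours $1$ and $0$. Write $B$ for the bottom of $\beta$ and $T$ for the top of $\beta'$, so that $A=T-B$. Put $Z=E-A$.

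Lemma 3.5(1), applied to the core, shows that $Z$ is effective on $X^\circ$, hence on $X$. The same lemma on $X$ shows that
$$L-L'+E=(L-B)+Z+(T-L')$$
is rigid for all $L\in\beta$ and $L'\in\beta'$. All three summands are effective, hence rigid. By Lemma 5.1,
$$(\beta,\beta')\sim\big([Q_\bullet\mid B\mid\ ],\ [\ \mid T\mid Q'_\bullet]\big). \tag{5.1}$$
Replace $\beta$ and $\beta'$ by the line bundle forms (4.1) of these sequences. This changes neither the core nor the colours. By Lemma 3.5(1), the classes
$$Z,\qquad Z+Q_i,\qquad Z+Q'_j,\qquad Z+Q_i+Q_j'$$
have cohomology $\mathbb C$ and are disjoint from $E$.

*Step 2: descents of square $-1$.* Suppose that $A^2=-1$. On the generic surface, $A$ is a $(-1)$-curve with $A\cdot E=-1$, so $A=E$. Since $E$ is disjoint from all $Q_i$ and $Q_j'$, the sequence (5.1) is equivalent to
$$\big(\mathcal O_E(T),\ [Q_\bullet\mid B\mid Q'_\bullet]\big).$$
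Lemmas 4.4(1) and 2.3 then prove the proposition. From now on we assume that no descent of the core has square $-1$, and derive a contradiction.

*Step 3: descents of square $-2$.* Suppose that $A^2=-2$. Then $Z^2=-1$. Since $A\cdot E=-1$, we have $H^*(-Z)=H^*(A)$ on both $X$ and $X^\circ$. On $X^\circ$ this vanishes by Corollary 3.3(2). So $Z$ is a $(-1)$-curve on $X^\circ$ by (∗).

Lemma 4.3 gives a $(-1)$-divisor $Q$ on $X$ with $Z\cdot Q=-1$. It is also a $(-1)$-curve on $X^\circ$, so $Z=Q$. Therefore $Z$ is a $(-1)$-divisor on $X$, and $B$ and $T$ are completely orthogonal. Note also that $Z\cdot Q_i=Z\cdot Q'_j=0$.

Suppose that $Z$ lies below none of the $Q_i$ and $Q_j'$. By Lemma 4.2, $T-B=E-Z$ is trivial on all of them. Transposing $B$ and $T$ in (5.1) gives
$$\big([Q_\bullet\mid T\mid\ ],\ [\ \mid B\mid Q'_\bullet]\big).$$
By (4.1) this is equivalent to a block of colour $0$ followed by a block of colour $1$. This contradicts minimality. So $Z$ lies below some $Q_i$ or some $Q_j'$.

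**Claim.** *If $Z\le Q_i$, then $\beta$ is the first block of colour $1$. If $Z\le Q'_j$, then $\beta'$ is the last block of colour $0$.*

Let $Z\le Q=Q_i$, and let $N$ be a member of an earlier block of colour $1$. By (5.1), $\operatorname{RHom}(\mathcal O_Q(B+Q),N)=0$. This says that $\mathcal O_Q(N-B)$ is acyclic. We have $(B-N)\cdot E=0$. Moreover $(B-N)\cdot A=1$, because these are adjacent intervals. Thus $(N-B)\cdot Z=1$. The subsheaf
$$\mathcal O_Z(N-B-Q+Z)\subset\mathcal O_Q(N-B)$$
has Euler characteristic $1+1-0-1=1$. So it has a nonzero section, a contradiction.

For the second statement, let $N$ lie in a later block of colour $0$. Then $\mathcal O_{Q'_j}(T-N)$ is acyclic and $(T-N)\cdot Z=1$, and the same argument applies. This proves the claim.

*Step 4: conclusion.* Apply (3.1) and Proposition 3.6 to the core. The only positive terms in (3.1) come from descents of square $-2$, and each of these contributes its coefficient $a_j$. By the claim, such a descent is the first or the last inner entry. These have coefficient $1$. Hence the first and last inner entries are distinct descents $A$ and $A^*$ of square $-2$.

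Put $Z=E-A$ and $Z^*=E-A^*$. By Step 3 and the claim, $Z\le Q$ for an exceptional class $Q$ of the first block of colour $1$. Likewise $Z^*\le Q^*$ for an exceptional class $Q^*$ of the last block of colour $0$.

Put both descents in normal form; they involve four distinct blocks. Then the collection contains members $B,\,B+Q$ of colour $1$ and later members $T^*-Q^*,\,T^*$ of colour $0$. By Lemma 3.5(1), $B-T^*+E$ is effective and $(B-T^*+E)+Q+Q^*$ is rigid. So $Z+Z^*$ is rigid.

On the other hand, descents are never adjacent, so $A\cdot A^*=0$. Thus
$$Z\cdot Z^*=(E-A)\cdot(E-A^*)=1,$$
and $h^0(Z+Z^*)\ge\chi(Z+Z^*)=2$. This is the desired contradiction. ∎

## 6. Proof of Theorem 1.2

### 6.1. A rigid entry

**Proposition 6.1.** *If $\rho(X)\ge3$, then every line bundle collection on $X$ has an entry which is a $(-1)$-divisor.*

*Proof.* Call an entry *large* if its square is at least $-1$. Large entries are effective by Corollary 3.3 and Lemma 3.1. Suppose that the proposition fails. Then every large entry has $h^0\ge2$.

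For each large $A_j$, choose a member of $|A_j|$ through a point lying on no negative curve. It has a component $\Gamma_j$ with $\Gamma_j^2\ge0$. This is a smooth rational curve, so $|\Gamma_j|$ is base point free.

Let $A_i,A_p$ be non-adjacent large entries, with $i+2\le p\le i+n-2$. For all $D\in|A_i|$ and $D'\in|A_p|$, semiorthogonality gives
$$\operatorname{RHom}\big(\mathcal O_{D'}(L_{p+1}),\mathcal O_D(L_{i+1})\big)=0 .$$
Hence $D\cap D'$ has no isolated point, since such a point would contribute a nonzero direct summand. Replacing $\Gamma_i$ and $\Gamma_p$ by general members of their linear systems, we conclude that $\Gamma_i\cdot\Gamma_p=0$. By the Hodge index theorem and adjunction, $\Gamma_i$ and $\Gamma_p$ have the same class $F$, and $F^2=0$.

Put $q=A_i\cdot F$, $g=A_p\cdot F$ and $d_j=(L_j-L_{i+1})\cdot F$. Then $d_{j+n}=d_j+2$. The sheaf $\mathcal O_D(L_{i+1}-L_j)$ is acyclic for $i+2\le j\le i+n-1$, and similarly for $D'$. By Lemma 2.1(2),
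$$\begin{aligned}1-q&\le d_j\le1&&(i+2\le j\le i+n-1),\\ 1-g&\le d_j-d_{p+1}\le1&&(p+2\le j\le p+n-1).\end{aligned} \tag{6.1}$$
The first line gives $g=d_{p+1}-d_p\le q$, and the second gives $q\le g$. Hence $g=q$, $d_p=1-q$ and $d_{p+1}=1$. In particular, non-adjacent large entries have the same class $F$ and the same degree on it.

By (2.1), if no entry strictly between $A_j$ and $A_k$ is large, then the angle from $u_j$ to $u_k$ is less than $\pi$. As $n\ge5$, we can choose $A_i$ with $A_i^2=-1$. The angle from $u_{i+1}$ around to $u_{i-1}$ exceeds $\pi$. So there is a large entry $A_p$ which is not adjacent to $A_i$. Here $q\ge1$ by Lemma 2.1(1), and (6.1) gives
$$1-q\le d_j\le0\quad(i+1\le j\le p),\qquad 2-q\le d_j\le1\quad(p+1\le j\le i+n).$$
So all other entries have degree at most $q-1$ on $F$. Therefore any other large entry is adjacent to both $A_i$ and $A_p$.

One of the two arcs between $u_i$ and $u_p$ has angle at least $\pi$. It contains a large entry, so it consists of this entry alone. This entry has degree $1-q$ on the nef class $F$, so $q=1$. Then all entries other than $A_i$ and $A_p$ have degree zero on $F$, and (2.1) gives $u_p=-u_i$. Thus both arcs have angle $\pi$, and each consists of a single entry. This gives $n=4$, a contradiction. ∎

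**Lemma 6.2.** *Let the entry $A_i=Q$ be a $(-1)$-divisor, and let $C$ be a component with $(Q-C)\cdot C=1$. Then $(L_j-L_{i+1})\cdot C\in\{0,1\}$ for $i+1\le j\le i+n$.*

*Proof.* For $i+2\le j\le i+n-1$, apply Lemma 2.1(2) to the acyclic sheaf $\mathcal O_Q(L_{i+1}-L_j)$. For $j=i+n$, adjunction gives $-(K+Q)\cdot C=1$. ∎

Recall that a $(-2)$-curve $C$ gives autoequivalences $T_{\mathcal O_C(a)}$ [ST01], defined by
$$T_{\mathcal O_C(a)}(G)=\operatorname{Cone}\big(\operatorname{RHom}(\mathcal O_C(a),G)\otimes\mathcal O_C(a)\to G\big).$$
This functor fixes a line bundle $N$ with $N\cdot C=a+1$, and sends one with $N\cdot C=a+2$ to $N+C$. Hence:

> (†) If the members of a window have degrees $a+1$ or $a+2$ on $C$, then $T_{\mathcal O_C(a)}$ maps the window to a line bundle collection with entries $A_j+(A_j\cdot C)C$.

### 6.2. Small Picard rank

**Proposition 6.3.** *Theorem 1.2 holds for $\rho(X)\le2$.*

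*Proof.* On $\mathbb P^2$ all entries are the class of a line. So any two line bundle collections are windows of each other.

Let $X=\mathbb F_e$, with fibre $F$ and a section $C$ of square $-e$. Since $W$ is a Hirzebruch surface, we may assume that $A_1=A_3$ has square zero. Then either $A_1=F$, or $e$ is even and $A_1=F'=C+\frac e2F$. In the second case the other two entries are $F\pm aF'$ for some $a\ge0$. If $e\ge2$ and $a>0$, then $aF'-F$ is effective, contrary to left-orthogonality. So $e=0$ or $a=0$.

Thus, for some ruling $F$, the collection has a window
$$(N,\,N+F,\,N',\,N'+F),\qquad (N'-N)\cdot F=1 .$$
Since $(N,N+F)\sim(N+F,N+2F)$, its equivalence class depends only on $N\cdot F$. Shifting the window by two steps increases $N\cdot F$ by one. For $e=0$, a collection with entries $F,F',F,F'$ has this form for both rulings. This proves (1).

For (2) we have $e=2$. Apply (†) to the collection $(0,F,C+2F,C+3F)$ and its twists by multiples of $F$, and use (1). ∎

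### 6.3. The induction step

Let $\rho(X)\ge3$, and assume Theorem 1.2 in smaller Picard rank. For a $(-1)$-curve $E$, all collections (2.3) then lie in one equivalence class $\Omega_E$. By Lemma 2.3, it contains every line bundle collection which has $E$ as an entry. In particular, $\Omega_E$ is preserved by tensoring with line bundles.

**Lemma 6.4.** *The class $\Omega=\Omega_E$ does not depend on $E$.*

*Proof.* If $\rho=3$, then $X$ is a toric blow-up of a Hirzebruch surface. Its boundary curves are the entries of an augmentation, and they include all $(-1)$-curves.

Let $\rho\ge4$. If $E$ and $E'$ are disjoint, then $\Omega_E=\Omega_{E'}$. Indeed, we can start a collection with $\mathcal O_E(-1)$ and $\mathcal O_{E'}(-1)$ in either order. So for a birational morphism $\pi\colon X\to S$ onto $\mathbb P^2$ or a Hirzebruch surface, all $(-1)$-curves contracted by $\pi$ give the same class $\Omega_\pi$. Every $(-1)$-curve is contracted by some such $\pi$.

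Let $\pi'\colon X\to S'$ be a second such morphism. The Noether–Castelnuovo algorithm [Mat02, §1.8] factors $\pi'\pi^{-1}$ into the following links:

- blow-ups $\mathbb F_1\to\mathbb P^2$ and their inverses;
- elementary transformations of Hirzebruch surfaces;
- exchanges of the two rulings of $\mathbb F_0$.

Each point blown up in this algorithm is a base point of the remaining map to $S'$. Since $X$ resolves that map, it dominates all the surfaces involved. So we obtain a chain of morphisms from $\pi$ to $\pi'$ in which any two consecutive ones factor through a common surface of Picard rank at most three. They therefore contract a common $(-1)$-curve of $X$. Hence $\Omega_\pi=\Omega_{\pi'}$. ∎

**Lemma 6.5.** *The class $\Omega$ is preserved by all twists $T_{\mathcal O_C(a)}$.*

*Proof.* Autoequivalences commute with mutations. So it suffices to find one element of $\Omega$ whose image lies in $\Omega$.

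We first find a $(-1)$-curve $E$ with $C\cdot E\le1$. Contract $C$ to a node. The resulting surface has Picard rank at least two and its canonical class is not nef. So it has an extremal contraction which is birational or is a fibration over a curve. A fibration would give $\rho(X)=3$ and a $\mathbb P^1$-fibration of $X$ with $C$ in a fibre. This is impossible, as the only singular fibre would consist of two $(-1)$-curves. So the contraction is birational. The strict transform of the contracted curve is a $(-1)$-curve $E$ with $-1+\frac12(C\cdot E)^2<0$.

If $C\cdot E=0$, the twist fixes $\mathcal O_E(-1)$ and commutes with $\sigma^*$. We conclude by Theorem 1.2(2) on $X'$.

If $C\cdot E=1$, then $C+E$ is the pullback of a $(-1)$-curve on $X'$. Choose a line bundle collection on $X'$ with this curve as its second entry. Its augmentation lies in $\Omega$ and has the entry $C+E$. By Lemma 6.2 and (†), some $T_{\mathcal O_C(a)}$ maps it to a line bundle collection with the entry $E$. This collection lies in $\Omega$. The twists for other values of $a$ are conjugate to this one by tensoring with multiples of $E$. ∎

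*Proof of Theorem 1.2.* By Proposition 6.3 and Lemmas 6.4 and 6.5, it remains to show that every line bundle collection on $X$ lies in $\Omega$. By Proposition 6.1 it has an entry $Q$ which is a $(-1)$-divisor. We use induction on the degree of $Q$.

If $Q$ is a $(-1)$-curve, Lemma 2.3 applies. Otherwise, Lemmas 4.1 and 2.1(1) give a component $C$ of $Q$ which is a $(-1)$-curve with $Q\cdot C=0$ or a $(-2)$-curve with $Q\cdot C=-1$. In both cases $(Q-C)\cdot C=1$, so Lemma 6.2 applies.

If $C$ is a $(-1)$-curve, it is alternating for some window. The collection then lies in $\Omega$ by Proposition 5.2.

If $C$ is a $(-2)$-curve, then by (†) a spherical twist maps a window to a line bundle collection with the entry $Q-C$. By (∗∗), this entry is a $(-1)$-divisor of smaller degree. So the twisted collection lies in $\Omega$, and by Lemma 6.5 so does the original one. ∎

## References

[Art62] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962).

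[Bon89] A. Bondal, *Representations of associative algebras and coherent sheaves*, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

[BP93] A. Bondal, A. Polishchuk, *Homological properties of associative algebras: the method of helices*, Izv. Ross. Akad. Nauk Ser. Mat. 57 (1993).

[CHS23] W. Chang, F. Haiden, S. Schroll, *Braid group actions on branched coverings and full exceptional sequences*, preprint (2023).

[dF05] T. de Fernex, *Negative curves on very general blow-ups of $\mathbb P^2$*, in: Projective varieties with unexpected properties, de Gruyter (2005).

[Ela16] A. Elagin, *A criterion for left-orthogonality of an effective divisor on a surface*, preprint (2016).

[EL16] A. Elagin, V. Lunts, *On full exceptional collections of line bundles on del Pezzo surfaces*, arXiv:1505.06477.

[EXZ17] A. Elagin, J. Xu, S. Zhang, *On exceptional collections of line bundles on weak del Pezzo surfaces*, arXiv:1710.03972.

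[EXZ21] A. Elagin, J. Xu, S. Zhang, *On cyclic strong exceptional collections of line bundles on surfaces*, arXiv:2007.02140.

[HI13] A. Hochenegger, N. Ilten, *Exceptional sequences on rational $\mathbb C^*$-surfaces*, arXiv:1106.4743.

[Hoc13] A. Hochenegger, *Exceptional sequences of line bundles and spherical twists – a toric example*, arXiv:1108.3734.

[HoP20] A. Hochenegger, D. Ploog, *Rigid divisors on surfaces*, arXiv:1607.08198.

[HP11] L. Hille, M. Perling, *Exceptional sequences of invertible sheaves on rational surfaces*, Compos. Math. 147 (2011).

[IOU21] A. Ishii, S. Okawa, H. Uehara, *Exceptional collections on $\Sigma_2$*, arXiv:2107.03051.

[KO94] S. Kuleshov, D. Orlov, *Exceptional sheaves on del Pezzo surfaces*, Izv. Ross. Akad. Nauk Ser. Mat. 58 (1994).

[Kra22] J. Krah, *Mutations of numerically exceptional collections on surfaces*, arXiv:2211.07724.

[Kra24] J. Krah, *A phantom on a rational surface*, Invent. Math. 235 (2024).

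[Kuz15] A. Kuznetsov, *Height of exceptional collections and Hochschild cohomology of quasiphantom categories*, J. Reine Angew. Math. 708 (2015).

[LZ26] X. Lin, S. Zhang, *Orlov's rationality conjecture for surfaces*, arXiv:2609.21807.

[Mat02] K. Matsuki, *Introduction to the Mori program*, Springer (2002).

[Nor26] A. Nordskova, *Disconnected Stab(X) and infinitely many braid group orbits*, arXiv:2607.25391.

[Orl92] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

[Orl09] D. Orlov, *Remarks on generators and dimensions of triangulated categories*, Mosc. Math. J. 9 (2009).

[ST01] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).
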